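\documentclass{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\ener}{\mathcal{E}^\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\llcorner}
\newcommand{\lipone}{\mathrm{Lip}_1}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\hP}{\hat{\mathbf{P}}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\wto}{\xrightharpoonup{\star}}
\DeclareMathOperator{\img}{Img}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A short proof of the stability of optimal traffic plans}
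\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that optimality of traffic plans passes to the limit in
branched transport, for every exponent $\alpha\in(0,1)$. The proof in
\cite{CDMPP22} rests on the Eulerian stability theorem of \cite{CDM21}. Ours
does not use that theorem, and yields it as a corollary. The limit marginals
are not required to be mutually singular.
\end{abstract}

\section{Introduction}

Branched transport models networks with economies of scale: carrying a mass $m$
along a stretch of length $\ell$ costs $m^\alpha\ell$, where $\alpha\in(0,1)$.
The irrigation problem asks for the cheapest way to carry a measure $\mu^-$ on
$\R^d$ onto a measure $\mu^+$ of the same mass. A competitor can be described by
its flow, a vector measure called a \emph{transport path} (the Eulerian model
\cite{Xia03}), or by the trajectories of its particles, a measure on curves
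called a \emph{traffic plan} (the Lagrangian model \cite{MSM03,BCM05}). The
standard reference for both is \cite{BCM09}.

Our subject is the \emph{stability} of minimizers under weak convergence of the
data, a question raised in \cite[Problem~15.1]{BCM09}. For $\alpha>1-1/d$ it
follows from the continuity of the minimal cost, which fails for smaller
exponents. After the partial result \cite{CDM18}, Colombo, De Rosa and Marchese
proved the stability of optimal transport paths for every $\alpha$ in
\cite{CDM21}, using grids, slicing and currents with coefficients in a normed
group. With Pegon and Prouff they then deduced the Lagrangian statement
\cite{CDMPP22}. The deduction needs a second argument, which excludes
cancellations between trajectories by a local analysis of the limit plan and a
surgery on the approximating plans. To our knowledge, this two-stage proof is
the only one in the literature.

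\paragraph{Main result}
We replace both stages by one elementary argument. The precise statement is
Theorem~\ref{thm:main}.

\begin{thm}[Short statement]
A weak-$\star$ limit of optimal traffic plans with bounded energies and bounded
mean stopping times is an optimal traffic plan between the limit marginals.
\end{thm}

Apart from textbook measure theory, we quote only two classical facts: the
network of a traffic plan is rectifiable, and a transport path can be decomposed
into curves (Theorems~\ref{thm:rect} and~\ref{thm:smirnov}). No result of
\cite{CDM18,CDM21,CDMPP22} is used.

\paragraph{Strategy of the proof}
Let $\bP_n\wto\bP$ be the plans, let $\ener$ be the energy, and put
$\mu_n=\mu_n^+-\mu_n^-$ and $\mu=\mu^+-\mu^-$. Let $W(\sigma)$ be the least cost
of a transport path with boundary $\sigma$. We cut each trajectory of $\bP_n$ at
its first and last visits to a set of $N$ points, which leaves a middle part and
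two \emph{ends}. The middle parts have a total boundary $\nu_n$ with at most $N$
atoms. If $\nu$ is a limit of $\nu_n$, subadditivity gives
\[
\ener(\bP_n)=W(\mu_n)\le W(\mu_n-\nu_n)+W(\nu_n-\nu)+W(\nu-\mu)+W(\mu).
\]
The second term on the right tends to zero because the number of atoms is fixed.
The first and the third are costs of ends, and two observations control them.
First, if the $N$ points are drawn at random on the network of $\bP_n$, the mean
length of the ends is $O(N^{\alpha-1})$, uniformly in $n$. Second, short ends
need not be cheap, but up to a small error they cost no more than the energy
$\ener(\bP_n)-\ener(\bP)$ that is lost in the limit. So $\ener(\bP_n)$ drops out
of the inequality, and $\ener(\bP)\le W(\mu)$ remains. As this bounds the
Lagrangian energy itself, cancellations never have to be discussed.

The idea of keeping the ends of the trajectories of $\bP_n$, and of paying for
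them through a refined semicontinuity property, comes from \cite{CDM18,CDM21}.
What we add is the cutting at a bounded number of random points, and a pointwise
inequality, in the spirit of the Brezis--Lieb lemma \cite{BL83}, that takes the
place of the refined semicontinuity. The symmetry argument used to select the
points is a standard device in random sampling; compare \cite{CS89}.

\medskip
Section~\ref{sec:prelim} contains the setting and the classical material.
Section~\ref{sec:ends} bounds the cost of the ends in terms of their length, and
Section~\ref{sec:atoms} makes them short. In Section~\ref{sec:proof} we prove
the theorem and derive its Eulerian version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background, notation, and main result}

The setting is that of \cite{CDMPP22}. Fix $\alpha\in(0,1)$ and a closed ball
$X=\bar B_R(0)\subseteq\R^d$. We write $\mass$ for the total variation of a
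measure and $\wto$ for weak-$\star$ convergence, and we agree that
$0^{\alpha-1}=\infty$ and $\infty\cdot0=0$. For curves we use:
\begin{itemize}\leftskip 1.6cm\setlength{\itemsep}{0pt}
\item[$\lipone$] the compact metrizable space of $1$-Lipschitz curves
$\gamma:\R_+\to X$, with locally uniform convergence;
\item[$T_\infty(\gamma)$] the first time after which $\gamma$ is constant, a
lower semicontinuous function with values in $[0,\infty]$;
\item[$e_u(\gamma)$] the point $\gamma(u)$, where $u=\infty$ is allowed if
$T_\infty(\gamma)<\infty$.
\end{itemize}
A \emph{traffic plan} is a finite nonnegative Borel measure $\bP$ on $\lipone$
with $\int T_\infty\dd\bP<\infty$. The related objects are:
\begin{itemize}\leftskip 1.6cm\setlength{\itemsep}{0pt}
\item[$\theta_\bP(x)$] $:=\bP(\{\gamma:x\in\img\gamma\})$, the multiplicity;
\item[$\Theta_\bP(x)$] $:=\int\#\gamma^{-1}(x)\dd\bP(\gamma)\ge\theta_\bP(x)$,
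the full multiplicity;
\item[$\Sigma_\bP$] $:=\{\theta_\bP>0\}$, the network;
\item[$\ener(\bP)$]
$:=\int\!\int_{\R_+}\theta_\bP(\gamma(u))^{\alpha-1}|\gamma'(u)|\dd u\dd\bP(\gamma)$,
the energy;
\item[$\TP(\mu^-,\mu^+)$] the traffic plans with $(e_0)_\sharp\bP=\mu^-$ and
$(e_\infty)_\sharp\bP=\mu^+$;
\item[$\OTP(\mu^-,\mu^+)$] the elements of $\TP(\mu^-,\mu^+)$ of finite and
minimal energy, called optimal.
\end{itemize}

\begin{thm}[Stability of optimal traffic plans]\label{thm:main}
Let $\mu_n^\pm\wto\mu^\pm$ be finite nonnegative measures on $X$. Suppose that
$\bP_n\in\OTP(\mu_n^-,\mu_n^+)$, that $\bP_n\wto\bP$, and that
\[
\sup_n\Big\{\ener(\bP_n)+\int T_\infty\dd\bP_n\Big\}<\infty.
\]
Then $\bP\in\OTP(\mu^-,\mu^+)$.
\end{thm}

This is \cite[Theorem~2.1]{CDMPP22} without the hypothesis that $\mu^-$ and
$\mu^+$ are mutually singular.

\subsection{Transport paths}

A \emph{transport path} is a finite $\R^d$-valued measure $T$ on $X$ whose
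boundary $\partial T:=-\operatorname{div}T$ is a finite signed measure. It is
\emph{rectifiable} if $T=\vec\theta\,\haus^1\mres E$, with $E$ a countably
$1$-rectifiable set and $\vec\theta$ tangent to $E$. In that case
$\mass^\alpha(T):=\int_E|\vec\theta|^\alpha\dd\haus^1$, and otherwise
$\mass^\alpha(T):=\infty$. For a signed measure $\sigma$ on $X$ we set
\[
W(\sigma):=\inf\{\mass^\alpha(T):\partial T=\sigma\}.
\]
Reversing paths, adding paths and using a segment, we see that
\begin{equation}\label{eq:W}
\begin{gathered}
W(-\sigma)=W(\sigma),\qquad W(\sigma+\sigma')\le W(\sigma)+W(\sigma'),\\
W(m\delta_y-m\delta_x)\le|m|^\alpha|x-y|.
\end{gathered}
\end{equation}
A plan $\bP\in\TP(\mu^-,\mu^+)$ induces a transport path $T_\bP$ with boundary
$\mu^+-\mu^-$, namely
$\langle T_\bP,\omega\rangle:=\int\!\int_{\R_+}\omega(\gamma(u))\cdot\gamma'(u)\dd u\dd\bP(\gamma)$.

Here are the two results that we quote.

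\begin{thm}[{\cite[Section~2.1]{Peg17}}]\label{thm:rect}
The network of a traffic plan is countably $1$-rectifiable.
\end{thm}

\begin{thm}[{Smirnov \cite[Theorem~C]{Smi93}; see also \cite{PS12}}]\label{thm:smirnov}
For every transport path $T$ there is a traffic plan $\bQ$, concentrated on
curves that are injective with unit speed on $[0,T_\infty]$, such that
$(e_0)_\sharp\bQ$ and $(e_\infty)_\sharp\bQ$ are the negative and positive parts
of $\partial T$, and
\begin{equation}\label{eq:smirnov}
|T|=|T-T_\bQ|+\int\haus^1\mres\img\gamma\dd\bQ(\gamma).
\end{equation}
\end{thm}

Suppose that $\ener(\bP)<\infty$. For $\bP$-a.e.\ $\gamma$ and a.e.\ $u$ with
$\gamma'(u)\neq0$, the point $\gamma(u)$ lies in $\Sigma_\bP$, since
$0^{\alpha-1}=\infty$. By locality of approximate tangents, $\gamma'(u)$ is
tangent to $\Sigma_\bP$ for almost all such $u$. The area formula and Fubini's
theorem then give, for every Borel function $f\ge0$,
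\begin{equation}\label{eq:area}
\int\!\!\int_{\R_+}f(\gamma(u))|\gamma'(u)|\dd u\dd\bP(\gamma)
=\int_{\Sigma_\bP}f\,\Theta_\bP\dd\haus^1 .
\end{equation}
In particular $\Theta_\bP<\infty$ a.e.\ on $\Sigma_\bP$. They also show that
$T_\bP$ is rectifiable, with $|T_\bP|\le\Theta_\bP\haus^1\mres\Sigma_\bP$. Hence,
for $\bP\in\TP(\mu^-,\mu^+)$,
\begin{equation}\label{eq:chain}
W(\mu^+-\mu^-)\le\mass^\alpha(T_\bP)\le\int_{\Sigma_\bP}\Theta_\bP^\alpha\dd\haus^1
\le\int_{\Sigma_\bP}\theta_\bP^{\alpha-1}\Theta_\bP\dd\haus^1=\ener(\bP).
\end{equation}
For optimal plans these are equalities. This is the well-known equivalence of
the two models \cite{PS06,BCM09,Peg17}, and we recall why it holds.

\begin{prp}\label{prp:equiv}
If $\bP\in\OTP(\mu^-,\mu^+)$, then $\ener(\bP)=W(\mu^+-\mu^-)$, and
$\Theta_\bP=\theta_\bP$ holds $\haus^1$-a.e.\ on $\Sigma_\bP$.
\end{prp}

\begin{proof}
Let $T=\vec\theta\,\haus^1\mres E$ be rectifiable with boundary $\mu^+-\mu^-$,
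and let $\bQ$ be given by Theorem~\ref{thm:smirnov}. By \eqref{eq:smirnov} and
Fubini's theorem, $\bQ$-a.e.\ curve lies in $E$ up to an $\haus^1$-null set, and
$\theta_\bQ\le|\vec\theta|$ a.e.\ on $E$. As the curves are injective,
\begin{equation}\label{eq:QT}
\ener(\bQ)=\int_E\theta_\bQ^\alpha\dd\haus^1\le\mass^\alpha(T).
\end{equation}
Adding to $\bQ$ constant curves distributed according to $\mu^-\wedge\mu^+$ does
not increase the energy, and produces an element of $\TP(\mu^-,\mu^+)$. Thus
$\ener(\bP)\le W(\mu^+-\mu^-)$. So equality holds throughout \eqref{eq:chain},
which forces $\Theta_\bP=\theta_\bP$ a.e.\ on $\Sigma_\bP$.
\end{proof}

\subsection{A regularized energy}

For $\eps>0$ and $m\ge0$ we split $m^\alpha=g_\eps(m)+h_\eps(m)$, where
\[
g_\eps(m):=\alpha\int_0^m\big(r^{\alpha-1}-(r+\eps)^{\alpha-1}\big)\dd r,
\qquad h_\eps(m):=(m+\eps)^\alpha-\eps^\alpha .
\]
The integrand defining $g_\eps$ is positive and decreasing, so $g_\eps$ is
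increasing and $g_\eps(m)/m$ is decreasing. Moreover $h_\eps(m)=m\,w_\eps(m)$,
where
\[
w_\eps(m):=\alpha\int_0^1(\lambda m+\eps)^{\alpha-1}\dd\lambda\le\eps^{\alpha-1}.
\]
The function $w_\eps$ is continuous and decreasing on $\R_+$, and
$w_\eps(m)\uparrow m^{\alpha-1}$ as $\eps\downarrow0$. We define
\[
\ener_\eps(\bP):=\int\!\!\int_{\R_+}w_\eps\big(\theta_\bP(\gamma(u))\big)|\gamma'(u)|\dd u\dd\bP(\gamma),
\]
so that $\ener_\eps(\bP)\uparrow\ener(\bP)$ as $\eps\downarrow0$, by monotone
convergence. The usual proof of the lower semicontinuity of $\ener$ (see
\cite[Section~1.3]{Peg17}) applies to $\ener_\eps$, as follows.

\begin{lem}\label{lem:lsc}
Let $\bP_n\wto\bP$ with $\int T_\infty\dd\bP_n\le C$. Then $\bP$ is a traffic
plan, $(e_u)_\sharp\bP_n\wto(e_u)_\sharp\bP$ for $u\in\{0,\infty\}$, and
$\ener_\eps(\bP)\le\liminf_n\ener_\eps(\bP_n)$ for every $\eps>0$.
\end{lem}

\begin{proof}
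By lower semicontinuity, $\int T_\infty\dd\bP\le C$. So the set
$\{T_\infty>\tau\}$ has measure at most $C/\tau$ for $\bP$ and for every
$\bP_n$. Outside this set $e_\infty=e_\tau$. Since $e_0$ and $e_\tau$ are
continuous, the marginals converge.

Let $y_k\to x$ and $n_k\to\infty$. The set $A$ of curves such that
$\gamma([0,\tau])$ meets $\bar B_r(x)$ is closed, and
$\theta_{\bP_{n_k}}(y_k)\le\bP_{n_k}(A)+C/\tau$ for large $k$. Letting
$k\to\infty$, then $r\to0$, then $\tau\to\infty$, we get
$\limsup_k\theta_{\bP_{n_k}}(y_k)\le\theta_\bP(x)$. Consequently the Lipschitz
functions
\[
f_k(x):=\inf\big\{w_\eps(\theta_{\bP_n}(y))+k|x-y|\;:\;n\ge k,\ y\in X\big\}\ge0
\]
increase to a limit which is at least $w_\eps(\theta_\bP(x))$. We have
$f_k\le w_\eps(\theta_{\bP_n})$ for $n\ge k$, and the weighted length
$\gamma\mapsto\int f_k(\gamma)|\gamma'|\dd u$ is lower semicontinuous on
$\lipone$. Therefore
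$\int\!\int f_k(\gamma)|\gamma'|\dd u\dd\bP\le\liminf_n\ener_\eps(\bP_n)$, and we
let $k\to\infty$.
\end{proof}

\section{From the length of the ends to their cost}\label{sec:ends}

We record two cutting times on each curve. We do this with a measure on triples,
so that it is easy to pass to the limit.

\begin{dfn}[Trimming]
Let $\Omega:=\{(\gamma,s,t)\in\lipone\times\R_+^2:s\le t\}$. A \emph{trimming} of
a traffic plan $\bP$ is a nonnegative Borel measure $\hP$ on $\Omega$ whose first
marginal is $\bP$. The \emph{boundary of its middle part} and the \emph{length of
its ends} are
\[
\nu(\hP):=\int\big(\delta_{\gamma(t)}-\delta_{\gamma(s)}\big)\dd\hP,
\qquad
L(\hP):=\int\!\!\int_{\R_+\setminus[s,t]}|\gamma'(u)|\dd u\dd\hP .
\]
\end{dfn}

When $\ener(\bP)<\infty$, we also use the multiplicity of the ends,
\[
a(x):=\int\#\big(\gamma^{-1}(x)\setminus[s,t]\big)\dd\hP .
\]
By its definition, and by the computation that gave \eqref{eq:area},
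\begin{equation}\label{eq:a}
0\le a\le\Theta_\bP,\qquad\int_{\Sigma_\bP}a\dd\haus^1=L(\hP).
\end{equation}

The length alone does not control the cost: $n$ disjoint segments of length
$n^{\alpha-1}$, each carrying the mass $1/n$, have energy $1$. The next estimate
says that the only obstruction is the part of the energy that $\ener_\eps$ does
not see.

\begin{prp}[Cost of the ends]\label{prp:ends}
Let $\bP\in\TP(\mu^-,\mu^+)$ have finite energy, and let $\hP$ be a trimming of
$\bP$. Then, for every $\eps>0$,
\[
W\big(\mu^+-\mu^--\nu(\hP)\big)\le\ener(\bP)-\ener_\eps(\bP)+\eps^{\alpha-1}L(\hP).
\]
\end{prp}

\begin{proof}
The ends induce the transport path $S$ given by
\[
\langle S,\omega\rangle:=\int\!\!\int_{\R_+\setminus[s,t]}\omega(\gamma(u))\cdot\gamma'(u)\dd u\dd\hP,
\]
whose boundary is
\[
\partial S=\int\big(\delta_{\gamma(s)}-\delta_{\gamma(0)}+\delta_{\gamma(\infty)}-\delta_{\gamma(t)}\big)\dd\hP
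=\mu^+-\mu^--\nu(\hP).
\]
Just as $T_\bP$, the path $S$ is rectifiable, and
$|S|\le a\,\haus^1\mres\Sigma_\bP$. Hence
$W(\partial S)\le\int_{\Sigma_\bP}a^\alpha\dd\haus^1$.

Write $\theta=\theta_\bP$ and $\Theta=\Theta_\bP$. Almost everywhere on
$\Sigma_\bP$ we have $a\le\Theta$ and $0<\theta\le\Theta<\infty$. As $g_\eps$
increases and $g_\eps(m)/m$ decreases,
$g_\eps(a)\le g_\eps(\Theta)\le\Theta\,g_\eps(\theta)/\theta$. Thus
\[
a^\alpha=g_\eps(a)+h_\eps(a)\le\big(\theta^{\alpha-1}-w_\eps(\theta)\big)\Theta+\eps^{\alpha-1}a .
\]
It remains to integrate over $\Sigma_\bP$, using \eqref{eq:area} and
\eqref{eq:a}.
\end{proof}

\section{From optimal plans to finitely many atoms}\label{sec:atoms}

\subsection{Cutting at random points}

We now find a trimming with short ends whose middle part has a boundary with few
atoms. The estimate depends on the plan only through its mass and its energy.

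\begin{prp}[Trimming at $N$ points]\label{prp:points}
Let $\bP$ be an optimal traffic plan of mass $M$, and let $N\ge1$ be an integer.
There is a trimming $\hP$ of $\bP$, concentrated on $\{t\le T_\infty(\gamma)\}$,
such that $\nu(\hP)$ is supported on at most $N$ points and
\[
L(\hP)\le3\,(M/N)^{1-\alpha}\,\ener(\bP).
\]
\end{prp}

\begin{proof}
If $\ener(\bP)=0$, almost every curve is constant and we take $s=t=0$. Otherwise
write $\theta=\theta_\bP$ and $\Sigma=\Sigma_\bP$. By
Proposition~\ref{prp:equiv} and \eqref{eq:chain},
\[
\rho:=\ener(\bP)^{-1}\,\theta^\alpha\,\haus^1\mres\Sigma
\]
is a probability measure. We only need to consider curves with
$T_\infty(\gamma)<\infty$.

\emph{Step 1 -- Choice of the points.}
Let $t_x^-(\gamma)$ and $t_x^+(\gamma)$ be the infimum and the supremum of
$\{u\in[0,T_\infty(\gamma)]:\gamma(u)=x\}$, with $\inf\emptyset=+\infty$ and
$\sup\emptyset=-\infty$. They are Borel functions of $(x,\gamma)$. For
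$F=(x_1,\dots,x_N)\in X^N$, set
\[
D_F(\gamma):=\Big\{x\in X:\ t_x^-(\gamma)<\min_{1\le i\le N}t_{x_i}^-(\gamma)
\ \text{ or }\ t_x^+(\gamma)>\max_{1\le i\le N}t_{x_i}^+(\gamma)\Big\}.
\]
Fix $\gamma$, and draw $x_0,x_1,\dots,x_N$ independently with law $\rho$. The
$N+1$ events
\[
\big\{t_{x_j}^-(\gamma)<t_{x_i}^-(\gamma)\text{ for all }i\ne j\big\},\qquad j=0,\dots,N,
\]
are disjoint and equally likely, so each has probability at most $1/(N+1)$. The
same holds for last visits. Hence $x_0\in D_F(\gamma)$ with probability at most
$2/(N+1)$. Integrating in $\gamma$ and using Fubini's theorem, we find one
$F\in X^N$ such that
\begin{equation}\label{eq:F}
\int\rho(D_F(\gamma))\dd\bP(\gamma)\le\frac{2M}{N}.
\end{equation}

\emph{Step 2 -- Construction of the trimming.}
If $\gamma$ visits one of the points $x_1,\dots,x_N$, set
$s(\gamma):=\min_it_{x_i}^-(\gamma)$ and $t(\gamma):=\max_it_{x_i}^+(\gamma)$.
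Otherwise set $s(\gamma)=t(\gamma)=0$. Let $\hP$ be the image of $\bP$ under
$\gamma\mapsto(\gamma,s(\gamma),t(\gamma))$. Then $t\le T_\infty(\gamma)$, and
$\nu(\hP)$ is supported on $\{x_1,\dots,x_N\}$, because the curves that miss
these points contribute zero.

\emph{Step 3 -- Length estimate.}
For $\haus^1$-a.e.\ $x\in\Sigma$ we have $\Theta_\bP(x)=\theta(x)$, which means
that $\bP$-a.e.\ curve passes through $x$ at most once. If this single passage
occurs outside $[s(\gamma),t(\gamma)]$, then $x\in D_F(\gamma)$. Therefore
$a(x)\le\bP(\{\gamma:x\in D_F(\gamma)\})$. With $m:=M/N$, Fubini's theorem and
\eqref{eq:F} give
\[
\int_\Sigma a\,\theta^\alpha\dd\haus^1=\ener(\bP)\int a\dd\rho\le2m\,\ener(\bP).
\]
Where $\theta\le m$ we have $a\le\theta\le m^{1-\alpha}\theta^\alpha$, and where
$\theta>m$ we have $a\le m^{-\alpha}a\,\theta^\alpha$. By \eqref{eq:a},
\[
L(\hP)\le m^{1-\alpha}\int_\Sigma\theta^\alpha\dd\haus^1
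+m^{-\alpha}\int_\Sigma a\,\theta^\alpha\dd\haus^1\le3m^{1-\alpha}\ener(\bP).\qedhere
\]
\end{proof}

\subsection{Connecting atomic measures}

When the number of atoms is bounded, weak convergence implies convergence in
cost for every $\alpha$. This is an elementary case of the metrization lemma in
\cite[Section~3]{CDM21}.

\begin{lem}\label{lem:atoms}
Let $\nu_n$ be signed measures on $X$, each supported on at most $N$ points, with
$\nu_n(X)=0$ and $\sup_n\mass(\nu_n)<\infty$. If $\nu_n\wto\nu$, then
$W(\nu_n-\nu)\to0$.
\end{lem}

\begin{proof}
Write $\nu_n=\sum_{i=1}^Nm_{i,n}\delta_{x_{i,n}}$ with bounded coefficients. Every
subsequence has a further subsequence along which $m_{i,n}\to m_i$ and
$x_{i,n}\to x_i$. Then $\nu=\sum_im_i\delta_{x_i}$ and
$\sum_im_{i,n}=\sum_im_i=0$, so
\[
\nu_n-\nu=\sum_im_{i,n}(\delta_{x_{i,n}}-\delta_{x_i})+\sum_i(m_{i,n}-m_i)(\delta_{x_i}-\delta_0).
\]
By \eqref{eq:W},
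$W(\nu_n-\nu)\le\sum_i|m_{i,n}|^\alpha|x_{i,n}-x_i|+R\sum_i|m_{i,n}-m_i|^\alpha\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu_n:=\mu_n^+-\mu_n^-$ and $\mu:=\mu^+-\mu^-$. Let $C$ be a common bound
for $\mass(\bP_n)$, $\ener(\bP_n)$ and $\int T_\infty\dd\bP_n$. By
Lemma~\ref{lem:lsc}, $\bP\in\TP(\mu^-,\mu^+)$ and
$\ener(\bP)=\sup_\eps\ener_\eps(\bP)\le C$. In view of \eqref{eq:chain}, it is
enough to prove that $\ener(\bP)\le W(\mu)$. Fix $\eps>0$ and $N\ge1$.

\emph{Step 1 -- Limit of the trimmings.}
Let $\hP_n$ be the trimming of $\bP_n$ given by Proposition~\ref{prp:points}, so
that
\[
L(\hP_n)\le\ell_N:=3C^{2-\alpha}N^{\alpha-1}.
\]
The sequence $\hP_n$ is tight, because $\lipone$ is compact and
$\int t\dd\hP_n\le\int T_\infty\dd\bP_n\le C$. We pass to a subsequence that
converges narrowly on $\Omega$. Its limit $\hP$ is a trimming of $\bP$. The
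length of $\gamma$ outside $[s,t]$ is lower semicontinuous on $\Omega$, so
$L(\hP)\le\ell_N$. The points $\gamma(s)$ and $\gamma(t)$ depend continuously on
$(\gamma,s,t)$, so $\nu_n:=\nu(\hP_n)$ converges weakly-$\star$ to
$\nu:=\nu(\hP)$. Since $\nu_n(X)=0$ and $\mass(\nu_n)\le2C$,
Lemma~\ref{lem:atoms} gives $W(\nu_n-\nu)\to0$.

\emph{Step 2 -- Comparison.}
By Proposition~\ref{prp:equiv} and \eqref{eq:W},
\[
\ener(\bP_n)=W(\mu_n)\le W(\mu_n-\nu_n)+W(\nu_n-\nu)+W(\mu-\nu)+W(\mu).
\]
Proposition~\ref{prp:ends}, applied to $\hP_n$ and to $\hP$, gives
\begin{align*}
W(\mu_n-\nu_n)&\le\ener(\bP_n)-\ener_\eps(\bP_n)+\eps^{\alpha-1}\ell_N,\\
W(\mu-\nu)&\le\ener(\bP)-\ener_\eps(\bP)+\eps^{\alpha-1}\ell_N.
\end{align*}
We insert these bounds and cancel the finite quantity $\ener(\bP_n)$:
\[
\ener_\eps(\bP_n)\le W(\mu)+W(\nu_n-\nu)+\ener(\bP)-\ener_\eps(\bP)+2\eps^{\alpha-1}\ell_N .
\]

\emph{Step 3 -- $\bP$ is optimal.}
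Letting $n\to\infty$ and using Lemma~\ref{lem:lsc}, we obtain
\[
2\ener_\eps(\bP)-\ener(\bP)\le W(\mu)+2\eps^{\alpha-1}\ell_N
\qquad\text{for all }\eps>0,\ N\ge1.
\]
Now let $N\to\infty$ and then $\eps\to0$. This gives $\ener(\bP)\le W(\mu)$.
\end{proof}

We close by recovering \cite[Theorem~1.1]{CDM21}, again without assuming that the
marginals are mutually singular. A transport path $T$ is called optimal if
$\mass^\alpha(T)=W(\partial T)<\infty$.

\begin{cor}[Stability of optimal transport paths]
Let $\mu_n^\pm\wto\mu^\pm$ be finite nonnegative measures on $X$, and let $T_n$
be optimal transport paths with $\partial T_n=\mu_n^+-\mu_n^-$ and
$\sup_n\mass^\alpha(T_n)<\infty$. Then every subsequence of $T_n$ has a further
subsequence that converges weakly-$\star$ to an optimal transport path with
boundary $\mu^+-\mu^-$.
\end{cor}

\begin{proof}
Let $\bQ_n$ be associated with $T_n$ by Theorem~\ref{thm:smirnov}. By
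\eqref{eq:chain} and \eqref{eq:QT},
\[
W(\partial T_n)\le\ener(\bQ_n)\le\mass^\alpha(T_n)=W(\partial T_n).
\]
So $\bQ_n$ is optimal, and equality in \eqref{eq:QT} together with
\eqref{eq:smirnov} gives $T_n=T_{\bQ_n}$. For a Borel set $A\subseteq\lipone$ we
have $\theta_{\bQ_n\mres A}\le\bQ_n(A)^{1-\alpha}\theta_{\bQ_n}^\alpha$, whence
\[
\int_AT_\infty\dd\bQ_n=\int_{\Sigma_{\bQ_n}}\theta_{\bQ_n\mres A}\dd\haus^1
\le\bQ_n(A)^{1-\alpha}\,\mass^\alpha(T_n).
\]
The masses of the $\bQ_n$ are bounded, so $\int T_\infty\dd\bQ_n$ is bounded. By
Markov's inequality it follows that
$\sup_n\int_{\{T_\infty>\tau\}}T_\infty\dd\bQ_n\to0$ as $\tau\to\infty$.

From any subsequence extract one with $\bQ_n\wto\bQ$. By Lemma~\ref{lem:lsc} and
Theorem~\ref{thm:main}, $\bQ$ is optimal. For continuous $\omega$, the map
$\gamma\mapsto\int_0^\tau\omega(\gamma)\cdot\gamma'\dd u$ is continuous on
$\lipone$, so the tail estimate gives $T_n\wto T_\bQ$. In particular
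$\partial T_\bQ=\mu^+-\mu^-$. Finally,
$\mass^\alpha(T_\bQ)\le\ener(\bQ)=W(\partial T_\bQ)$ by \eqref{eq:chain} and
Proposition~\ref{prp:equiv}.
\end{proof}

\end{document}
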